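# Ruelle zeta-functions and transmission correlations in $n$-disk billiards: no resonance is hidden

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microwave experiments on $n$-disk billiards have found a few Ruelle–Pollicott resonances in the autocorrelation of the transmission between two probes. We prove that all of them are present. For every configuration without eclipse, and almost every pair of probes illuminated by the repeller, the poles of the time-gated high-frequency autocorrelation are exactly the resonances. Multiplicities are recovered from finitely many probes. The proof rests on a unique continuation theorem: a resonant state whose density vanishes in one small illuminated region is zero.

**Key words:** $n$-disk billiard, correlation, Ruelle zeta-function, resonances, caustics

## I. Introduction

The transmission between two antennas in a thin microwave cavity samples the Green's function of a planar billiard. Sridhar and Lu [1], following Ref. [2], fitted its autocorrelation for the $n$-disk system by Lorentzians located at the classical Ruelle–Pollicott (R-P) resonances [3]. Semiclassical arguments based on the diagonal approximation support this fit [4,5]. The couplings of the Lorentzians were left as fitting parameters, so it remained open which resonances actually contribute.

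The classical theory is by now well developed. The resonances are the zeros of a Fredholm determinant [6,7], and they are poles of the resolvent of the billiard flow [8]. For sums over geodesics joining two points of a negatively curved surface, Dang and Rivière proved a meromorphic continuation whose poles are *contained* in the set of resonances [9]. Chaubet treated surfaces with boundary [10]. We know of no converse for billiards.

A converse is not automatic, because a probe integrates a resonant state over all directions. On a closed hyperbolic surface the resonances form bands $-\frac12-m\pm ir_j$ [11]. The spherical function expands in powers of $e^{-2t}$, so the bands with odd $m$ drop out of the two-point function.

We show that nothing drops out for disks. We first state the result, and then describe the wave fronts and a transfer operator of the type introduced by Rugh [7]. We then continue the density of a resonant state to the caustics inside a disk, where different fronts cannot cancel. This step is akin to the support theorems for analytic Radon transforms [12] and to Weich's theorem on the support of resonant states [13], though it uses neither.

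## II. Ruelle zeta-functions and the autocorrelation of the transmission

Let $\Omega$ be the exterior of $n\ge2$ disjoint closed disks $D_j$, with centers $c_j$ and radii $a_j$. We assume there is no eclipse: the convex hull of two disks meets no third one. Thus a line meets at most two disks. With unit velocity, put

$$
\zeta_{{\rm cl},\beta}(s)=\prod_p\Big(1-\frac{e^{-sT_p}}{|\Lambda_p|\Lambda_p^{\beta-1}}\Big)^{-1},\qquad Z(s)=\prod_{\beta\ge1}\zeta_{{\rm cl},\beta}(s)^{-\beta}. \tag{1}
$$

Here $p$ runs over primitive periodic orbits, with period $T_p$ and expanding eigenvalue $\Lambda_p$. The R-P resonances are the zeros of the entire function $Z$.

We use two standard facts about the repeller [14]. First, $Z$ has no zeros in ${\rm Re}\,s>-\gamma_0$, where $\gamma_0>0$ is the escape rate. Second, a curve transverse to the local unstable manifolds meets them in a set of zero length.

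A ray $\gamma$ from $y$ to $x$ has a length $L_\gamma$ and a geometrical amplitude $A_\gamma$. Here $A_\gamma^{-2}$ is the width at $x$ of a pencil of unit angle issued from $y$. The classical two-point function is

$$
F(s;x,y)=\sum_\gamma A_\gamma^2e^{-sL_\gamma}. \tag{2}
$$

Let $E(t,x,y)$ be the kernel of $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ with Dirichlet conditions. Choose a smooth compactly supported gate $0\le f\le1$, equal to $1$ near $0$. The gated transmission and its autocorrelation are

$$
T(k)=8\pi k\,\Big|\int_0^\infty f(t/t_0)E(t,x,y)e^{ikt}dt\Big|^2,\qquad
C(\kappa)=\lim_{t_0\to\infty}\lim_{K\to\infty}\frac1K\int_K^{2K}T(k)T(k+\kappa)\,dk. \tag{3}
$$

Call a point *illuminated* if it lies on a trajectory with infinitely many reflections in its past, and *dark* otherwise. All points of $\Omega$ close enough to a given point of a periodic orbit in $\Omega$ are illuminated.

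**Theorem 1.** *For almost every $(x,y)\in\Omega\times\Omega$ the limit (3) exists, $F$ continues meromorphically to $\mathbb C$, and*

$$
C(\kappa)=F(0)^2-\sum_\gamma A_\gamma^4+F(i\kappa)F(-i\kappa). \tag{4}
$$

*Moreover:*

*(a) If $x$ or $y$ is dark, $F$ and $C$ are entire.*

*(b) If both are illuminated, the poles of $F$ are exactly the zeros $s_0$ of $Z$, and the poles of $C$ are exactly the points $\pm is_0$. Their order is that of the pole of $(1-\mathcal L_s)^{-1}$ at $s_0$, where $\mathcal L_s$ is the transfer operator (12).*

*(c) Let $s_0$ be a zero of multiplicity $M$. For every $N$, the determinant $\det[F(s;x_a,y_b)]_{a,b\le N}$ has a pole of order at most $M$ at $s_0$. For some $N\le M$ the order is exactly $M$, for almost every choice of $2N$ illuminated points.*

The new statements are (b) and (c). Formula (4) is the diagonal approximation of Refs. [4,5] with the overlap of the two pairings subtracted. It is easy to justify with the limits in the order (3), as follows.

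For almost every $(x,y)$ no ray from $y$ to $x$ is tangent to a disk. Propagation of singularities and geometrical optics [15] then give

$$
T(k)=\Big|\sum_\gamma \pm f(L_\gamma/t_0)A_\gamma e^{ikL_\gamma}\Big|^2+O(1/k),
$$

where the sum is finite. The average over $k$ keeps the quadruples of rays with $L_1+L_2=L_3+L_4$.

A pencil issued from $y$ never refocuses in $\Omega$. If $e$ is its direction at $x$, then $\nabla_xL=e$ and $\nabla_x^2L=e^\perp\otimes e^\perp/R$ with $0<R<\infty$. Tracing rays backward also gives:

**(N)** Pencils from $y$ with different itineraries cannot share an open family of rays, since the longer one would refocus at $y$.

Suppose $L_1+L_2=L_3+L_4$ for a set of $x$ of positive measure. By analyticity this holds on an open set, so $e_1+e_2=e_3+e_4$ there. Either $\{e_1,e_2\}=\{e_3,e_4\}$, or both sums vanish. In the latter case the Hessians give $e_3=\pm e_1$, and the two pairs again agree. By (N), $\{\gamma_1,\gamma_2\}=\{\gamma_3,\gamma_4\}$.

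Only the trivial pairings therefore survive, almost everywhere. Letting $t_0\to\infty$ gives (4), since (2) converges at $s=0$, as shown in Sec. IV.

## III. Wave fronts and caustics in $n$-disk billiards

We describe a ray by the directions of its flights. Write $e_\theta=(\cos\theta,\sin\theta)$ and $e^\perp_\theta=\partial_\theta e_\theta$. A reflection on $D_j$ from $\theta$ to $\theta'=\theta+\delta$ takes place at $z=c_j+a_je_\beta$, where $\beta=(\theta+\theta'+\pi)/2$. Put

$$
S_j=c_j\cdot(e_\theta-e_{\theta'})-2a_j\sin\tfrac\delta2,\qquad \tau_j=-\partial_\theta\partial_{\theta'}S_j=\tfrac{a_j}2\sin\tfrac\delta2. \tag{5}
$$

Then $\partial_\theta S_j=z\cdot e_\theta^\perp$ and $-\partial_{\theta'}S_j=z\cdot e_{\theta'}^\perp$ are the impact parameters of the incoming and outgoing lines. Both lines cut chords of half-length $2|\tau_j|$.

These formulas have period $4\pi$ in $\delta$. The reflection is *physical* for $0<\delta<2\pi$ and grazing for $\delta=0,2\pi$. Otherwise it is a virtual reflection on the inner side of the circle.

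Rays from $y$ to $x$ are stationary points of $x\cdot e_{\theta_m}-y\cdot e_{\theta_0}+\sum_iS_{j_i}(\theta_{i-1},\theta_i)$, and the stationary value is $L$. Let $H$ be minus the Hessian. It is tridiagonal, with off-diagonal entries $\tau_i$. Cramer's rule, and Hill's formula [16] for a closed orbit, give respectively

$$
A^2=\frac{\prod\tau_i}{\det H},\qquad \frac1{|\Lambda|(1-\Lambda^{-1})^2}=\frac{\prod\tau_i}{\det H}. \tag{6}
$$

**Contraction.** Let $I_{jk}$ be the arc of directions leading from $D_j$ to $D_k$, with a fixed lift to $\mathbb R$. Since there is no eclipse, $I_{hj}$ and $I_{jk}$ are disjoint on the circle. Whenever both flights of a reflection join disks, we shift the lifts so that $0<\delta<2\pi$.

Given *arbitrary* real neighboring directions $\theta_\pm$, the flight from $D_j$ to $D_k$ satisfies

$$
Q=(c_j-c_k)\cdot e^\perp_\theta+a_j\cos\tfrac{\theta-\theta_-}2-a_k\cos\tfrac{\theta_+-\theta}2=0. \tag{7}
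$$

The function $Q$ has opposite weak signs at the ends of $I_{jk}$. At a root the two chords are separated by at least the minimal gap $d$ between disks. Hence

$$
\partial_\theta Q=(c_k-c_j)\cdot e_\theta-\tau_--\tau_+\ge d+|\tau_-|+|\tau_+|,\qquad \partial_{\theta_\pm}Q=\tau_\pm .
$$

There is thus a unique root $g_{jk}(\theta_-,\theta_+)\in I_{jk}$. For some $\rho<1$ it satisfies

$$
|\partial_-g|+|\partial_+g|\le\rho, \tag{8}
$$

and this persists in a complex neighborhood. Let $\Delta_{jk}$ be the complex $\eta$-neighborhood of $I_{jk}$, with $\eta$ small. Then $g_{jk}$ maps arguments with $|{\rm Im}\,\theta_\pm|\le\eta$ into a compact subset of $\Delta_{jk}$.

**Fronts.** Take a word $w=(j_0,\dots,j_m)$, $m\ge2$, with distinct adjacent letters. Fix the first direction $\theta_0=\zeta\in\bar\Delta_{j_0j_1}$ and the direction $\theta_m=\theta$ leaving the last disk, with $|{\rm Im}\,\theta|<\eta$. The last reflection may be virtual. By (8), the intermediate directions are holomorphic functions of $(\zeta,\theta)$. We write

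$$
h_w=\theta_1,\quad \Theta_w=\theta_{m-1},\quad S_w=\sum S_{j_i},\quad p_w=-\partial_\theta S_w,\quad B_w=\prod\tau_i\big/\det H,
$$

where $H$ now involves only the intermediate directions. Then $|S_w|\le Cm$, and $B_w=\pm\partial_\zeta p_w$ is bounded.

An infinite past $\xi=(\dots,j_{-1},j_0)$ defines in the same way functions $\Theta_\xi(\theta)$ and $p_\xi(\theta)$. The corresponding family of outgoing lines is an *unstable front*. Write $\xi\in[w]$ if $\xi$ ends with $w$. Iterating (8) along the chain gives

$$
|\Theta_w-\Theta_\xi|+|p_w-p_\xi|\le C\rho^m\quad(\xi\in[w]),\qquad |\Theta'|\le\rho, \tag{9}
$$

where the prime is $\partial_\theta$.

A chain may also start at a point $y$. Then $\theta_0$ is determined by $\theta_1$, on either of two sheets, and $|\partial\theta_0/\partial\theta_1|=|\tau|/((c-y)\cdot e_{\theta_0}-\tau)<1$. The resulting *source front* is again defined for all real $\theta$, with $|\Theta'|<1$.

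**Rays through a point.** Let $c,a$ refer to the last disk of a real front, and write $x=c+re_\alpha$ with $r\ge a$. The line of direction $\theta$ passes through $x$ if $p(\theta)=x\cdot e_\theta^\perp$, that is,

$$
a\cos\tfrac\delta2=r\sin(\alpha-\theta),\qquad \delta=\theta-\Theta(\theta). \tag{10}
$$

Let $t$ be the signed distance from the reflection point to $x$. At a root,

$$
R:=\partial_\theta(p-x\cdot e^\perp_\theta)=r\cos(\alpha-\theta)-\tau(1-\Theta')=t+\tau(1+\Theta'). \tag{11}
$$

This is the distance to the focus, and $R=0$ is the caustic. For a source front, $A^2=B/R$.

If $|\alpha-\theta|\le\pi/2$, then $r\cos(\alpha-\theta)\ge2|\tau|$. So $R>0$ unless $r=a$ and $\tau=0$. Equation (10) therefore has a unique root in this interval, analytic in $(r,\alpha)$, with $\alpha$ taken modulo $4\pi$. Each front thus sends two rays through $x$, one on each *sheet*.

The root continues across $r=a$ except at the two *grazing points*. These are $\alpha_+=\theta+\pi/2$ at $\delta=0$, and $\alpha_-=\theta-\pi/2$ at $\delta=2\pi$.

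At the direction $\theta_+$ with $\delta=0$ we have $\Theta'=0$, because $\Theta'$ is proportional to $\tau$. Hence

$$
\partial_\theta[\tau(1+\Theta')]=a/4,\qquad \varrho:=p''+p=3a/4\qquad\text{at }\theta_+ .
$$

So the caustic is a fold there, with radius of curvature $\varrho$, and it touches the circle from inside. The same holds at $\alpha_-$.

**Grazing points of unstable fronts are all distinct.** An oriented tangent line determines its past. A tangent line cannot have a past in both orientations, since it would then meet three disks.

These points form a compact set $\mathcal G$ of zero length, by the second fact quoted in Sec. II. The tangent lines at $\mathcal G$ fill a closed null set $\Sigma$.

Call a ray through $x$ *visible* if its last reflection is physical and its last flight is unobstructed. For an unstable front, visibility can change only when $x\in\Sigma$. Let $V$ be a small disk with closure in $\Omega\setminus\Sigma$. By (9) and compactness there is an $m_0$ such that, for long rays ending in $V$, visibility depends only on the sheet and on the last $m_0+1$ letters. Let $W$ be the finite set of visible pairs (word, sheet). It is nonempty exactly when $V$ is illuminated.

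## IV. Transfer operator and Ruelle–Pollicott resonances

Contour integrals include the factor $1/2\pi i$. We work on $\bigoplus_{hjk}L^2(\partial\Delta_{hj}\times\partial\Delta_{jk})$ with the bilinear pairing $\langle\phi,\psi\rangle=\sum\oint\!\oint\phi\psi$. Put $b_j=\tau_j^{1/2}e^{-sS_j/2}$ and

$$
(\mathcal L_s\psi)_{jkl}(u,v)=\sum_{h\ne j}\oint\!\oint\frac{b_j(u',g)\,b_k(g,v)\,\psi_{hjk}(u',v')}{H_0\,(v'-g)(u-g)}\,du'dv', \tag{12}
$$

where $g=g_{jk}(u',v)$ and $H_0=\partial_\theta Q$ at this root.

The kernel is holomorphic near the contours, so $\mathcal L_s$ is trace class and entire in $s$. Vectors in its range are *regular*, meaning holomorphic in $v$ near $\bar\Delta$. They are also holomorphic in $u$ outside $\Delta$ and vanish at $u=\infty$. Time reversal, $(J\psi)_{hjk}(u,v)=\psi_{kjh}(v+\pi,u+\pi)$, gives $\mathcal L_s^{\,t}=J\mathcal L_sJ$.

We use the standard residue formula [7]. If a holomorphic map $G$ sends a product of compact convex domains into its interior, it has a unique fixed point $z_*$, and

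$$
\oint\frac{\phi(z)\,dz}{\prod_i(z_i-G_i(z))}=\frac{\phi(z_*)}{\det(1-G'(z_*))}. \tag{13}
$$

In ${\rm tr}\,\mathcal L_s^m$ the fixed points are the closed orbits with $m$ reflections, and $\det(1-G')=\det H/\prod H_{ii}$. By (6), each contributes $e^{-sT}/(|\Lambda|(1-\Lambda^{-1})^2)$. Therefore $\det(1-\mathcal L_s)=Z(s)$. The same traces show that $\mathcal L_s$ has spectral radius less than $1$ for large ${\rm Re}\,s$.

For a regular $\psi$ and a word $w$ define

$$
\nu_w^\theta(\chi)=\oint\frac{\psi_{j_0j_1j_2}(\zeta,h_w)}{b_{j_1}(\zeta,h_w)}\,B_we^{-sS_w}\,\chi(p_w)\,d\zeta, \tag{14}
$$

$$
U_w(x)=\oint\frac{\psi_{j_0j_1j_2}(\zeta,h_w)}{b_{j_1}(\zeta,h_w)}\,\frac{B_w}{R_w}\,e^{-s(S_w+x\cdot e_\theta)}\,d\zeta. \tag{15}
$$

In (15), $\theta=\theta(\zeta,x)$ is the root of (10) on a given sheet. By (9) it exists for complex $\zeta$ when $w$ is long. We call $U_w$ the *density* carried by $w$. Both expressions are additive:

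$$
\nu_w[\mathcal L_s\psi]=\sum_h\nu_{hw}[\psi],\qquad U_w[\mathcal L_s\psi]=\sum_hU_{hw}[\psi]. \tag{16}
$$

To see this, insert (12) and take the residue at $\zeta=g(u',h_w(\zeta))$. It replaces $H_0$ by $H_0+\tau_1\partial_\zeta h_w=H_0-\tau_1^2(H^{-1})_{11}$. This is the Schur complement for the one added direction, so it is the ratio of the determinants for $hw$ and $w$. For $U_w$ the last direction is included in $H$, its own Schur complement being $R_w$.

Replace $\psi(\zeta,h_w)$ by $1/(v-h_w)$ in the integrand of (15). This gives a vector $c_w(x)$ with $U_w(x)=\langle c_w(x),\psi\rangle$. Put $c(x)=\sum_Wc_w(x)$ for $x\in V$.

The vector $Jc_{w'}(y)$ is regular. By (13), $\langle c_w(x),Jc_{w'}(y)\rangle$ is the contribution of the ray obtained by gluing the reversal of $w'$ to $w$ along three letters. The factors $b^{-1}$ remove the duplicated reflection. The Jacobian $1-\partial h_w\,\partial h_{w'}$ is the determinant of the whole chain divided by those of its two halves. By (6) the pairing equals $A^2e^{-sL}$.

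By (16), powers of $\mathcal L_s$ supply the intermediate letters. Hence, for $x,y\notin\Sigma$,

$$
F(s;x,y)=F_0(s;x,y)+\langle c(x),(1-\mathcal L_s)^{-1}Jc(y)\rangle, \tag{17}
$$

where $F_0$ is the finite sum over rays with fewer than $2m_0-1$ reflections.

This proves that $F$ is meromorphic, with poles among the zeros of $Z$. It also proves (a), since $c=0$ at a dark point. The coefficients in (2) are positive, so by Landau's theorem the series converges for ${\rm Re}\,s>-\gamma_0$.

## V. Resonant states observed in a small region

**Theorem 2.** *Let $\mathcal L_s\psi=\psi$. If $\langle c(x),\psi\rangle=0$ for all $x$ in an illuminated open set $V$, then $\psi=0$.*

By (16), both $\nu_w$ and $U_w$ are now unchanged when $w$ is replaced by the collection of all its extensions of a given length. We call this *refinement*.

**Step 1: separating the fronts.** Take a compact set of $(r,\alpha)$, with $r\ge a$, that avoids the grazing points of the fronts in $[w]$. There $R$ has a positive lower bound. After refinement, (15) is therefore holomorphic near this set. So $U_w$ is analytic for $r>a$ on both sheets, regardless of the other disks. It extends across $r=a$ except possibly at $\alpha_\pm(\xi)$, $\xi\in[w]$.

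Choose a visible word $w_*$, ending on $D_j$. Continue the identity $\sum_WU_w=0$ from $V$ along a path in $\Omega$ to a thin ring around $D_j$, and then around the ring.

Let $w$ be any extension of $w_*$. The identity expresses $-U_w$ as a sum of densities from other disks, from other fronts, or from the other sheet. Since grazing points are distinct, all of these are analytic at $\alpha_\pm(\xi)$ for $\xi\in[w]$. Hence **$U_w$ is analytic across the whole circle.**

**Step 2: a neighborhood of fixed size.** Fix $\xi_*\in[w_*]$ and a small complex disk $\mathcal B$ centered at $\alpha_+(\xi_*)$. From now on $w$ extends a sufficiently long final word $w_1$ of $\xi_*$. We claim that each function $\partial_r^lU_w(a,\alpha)$ is holomorphic in $\mathcal B$.

Near the right end of the real diameter of $\mathcal B$, the ray through $(a,\alpha)$ is the one reflected at that point. It solves $\beta(\zeta,\theta)=\alpha$. Since $\partial_\theta\beta=(1+\Theta')/2\neq0$, this solution of (10) continues to all $\alpha\in\mathcal B$.

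On it $R=\tau(1+\Theta')$. For a word of length $m$, this vanishes only within $C\rho^m$ of the real point $\alpha_+(\xi)$. By refinement, $\partial_r^lU_w(a,\cdot)$ continues from the right end of the diameter to the upper and lower half-disks. By Step 1 it is also holomorphic in a thin neighborhood of the whole diameter. These continuations agree near the right end, and the identity theorem joins them.

**Step 3: crossing the caustic.** Fix $\xi\in[w]$. Parametrize $x$ by the direction $\theta$ of a ray of $\xi$ and the distance $t$ along it. Since $\partial_\theta[\tau(1+\Theta')]=a/4$ at $\theta_+$, either $(\theta,R)$ or $(t,R)$ can serve as holomorphic parameters near the grazing point. The size of this neighborhood is independent of $\xi$. With $\vartheta=\theta+\epsilon$,

$$
D:=p_\xi(\vartheta)-x\cdot e^\perp_\vartheta=R\sin\epsilon+\epsilon^2q(\theta,\epsilon),\qquad q(\theta,0)=\varrho/2 .
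$$

Introduce the moments $M_k(\vartheta)=\nu_w^\vartheta\big((p-p_\xi(\vartheta))^k\big)$. By (9) and (14),

$$
|M_k|\le C_0^m(C_0\rho^m)^k,
$$

with $C_0$ independent of $k$ and $w$.

Fix a small $r_1$ and consider the domain $r_1/2<|R|<2r_1$, $|t|<4r_1$. On a small circle $|\epsilon|={\rm const}$, $|D|$ has a fixed positive lower bound. For large $m$, Rouché's theorem shows that $p_w-x\cdot e_\vartheta^\perp$ has exactly one zero inside this circle. Writing (15) as a residue at this zero and expanding in $p_w-p_\xi$ gives

$$
U_w=\sum_{k\ge0}(-1)^k\,{\rm Res}_{\epsilon=0}\;\frac{e^{-sx\cdot e_\vartheta}M_k(\vartheta)}{D^{k+1}}. \tag{18}
$$

This identity holds for real $R>0$ and small $t\ge0$. Its right side continues $U_w$ holomorphically to the whole domain.

At $t=0$ the point $x$ lies on the complexified circle. By the chain rule, each $\partial_t^lU_w(0,R)$ is a finite combination of $\alpha$-derivatives of the functions in Step 2, with coefficients holomorphic in $|R|<2r_1$. This holds for real $R>0$, and hence on the annulus. So $\partial_t^lU_w(0,R)$ is holomorphic in $|R|<2r_1$.

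The negative Laurent coefficients of $U_w$ in $R$ therefore vanish to infinite order at $t=0$, and so vanish identically. Thus $U_w$ extends to the full bidisk. In particular, for $\theta$ in a fixed disk about $\theta_+$, it is holomorphic in $|R|\le r_1$.

**Step 4: the moments vanish.** Multiply (18) by $e^{sx\cdot e_\theta}$, which is holomorphic in $R$. Expand $D^{-k-1}$ in powers of $\epsilon^2q/(R\sin\epsilon)$. Only the first $k+1$ terms have a residue.

The $k$-th term of (18) thus becomes a Laurent polynomial in $R$. Its coefficients are linear in $M_k$ and finitely many of its derivatives. Its most singular part is

$$
\binom{2k}{k}\Big(\frac\varrho2\Big)^kM_k(\theta)\,R^{-2k-1}.
$$

Fix $N$ and put $\sigma_m=C_0^m\rho^{m(N+1)}$. On $|R|=r_1$ the terms with $k>N$ sum to $O(\sigma_m)$. By Step 3 the coefficient of $R^{-2l-1}$ in the whole sum is zero. For $0\le l\le N$ this gives

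$$
\binom{2l}{l}\Big(\frac\varrho2\Big)^lM_l+\sum_{l<k\le N}P_{lk}M_k=O(\sigma_m).
$$

Here the $P_{lk}$ are differential operators in $\theta$, with holomorphic coefficients bounded uniformly in $\xi$.

Since $\varrho$ stays away from zero, we can solve downward from $l=N$, using Cauchy estimates on shrinking disks. We obtain $M_l=O(\sigma_m)$ for all $l\le N$, on a disk common to all $\xi\in[w_1]$. The implied constants depend on $N$ but not on $w$.

Now let $w$ be any extension of $w_1$, and let $\chi$ be a polynomial. Choose $N\ge\deg\chi$ with $nC_0\rho^N<1$. Refine $w$ into at most $n^m$ words of length $m$, and expand $\chi$ about a front in each. Then $\nu_w^\theta(\chi)=O(n^m\sigma_m)\to0$. So $\nu_w^\theta(\chi)=0$ on a disk, and hence for all $\theta$ in the strip.

**Step 5: the state vanishes.** Every triple of letters begins some such word $w$. Take $\theta$ near the direction of a physical flight to another disk.

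The pair $(\theta,p_w)$ determines $\cos(\delta/2)$, and hence $\theta_{m-1}$. By (7) it then determines all earlier directions. So $\zeta\mapsto p_w$ is injective near $\bar\Delta$. Also $B_w$, $b$ and $\partial_\theta h_w=\pm\tau_2\cdots\tau_m/\det H$ have no zeros. By Runge's theorem, Step 4 gives

$$
\oint\psi(\zeta,h_w(\zeta,\theta))\,\phi(\zeta)\,d\zeta=0
$$

for every $\phi$ holomorphic near $\bar\Delta$. Differentiate in $\theta$ and absorb $\partial_\theta h_w$ into $\phi$. By induction the same identity holds for every $\partial_v^l\psi$.

For $v$ in the convex domain of the second variable, the function $\lambda\mapsto\oint\psi(\zeta,(1-\lambda)h_w+\lambda v)\,\phi\,d\zeta$ is holomorphic near $[0,1]$. All its derivatives vanish at $0$, so it vanishes at $1$.

Thus $\psi(\cdot,v)$ extends holomorphically inside $\Delta$. It is also holomorphic outside and vanishes at infinity, so it is zero. This proves Theorem 2. ∎

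## VI. Poles of the autocorrelation

Let $s_0$ be a zero of $Z$ of multiplicity $M$. The local factorization of analytic Fredholm families [17] gives

$$
(1-\mathcal L_s)^{-1}=\sum_{i=1}^{N_0}\frac{\psi_i(s)\otimes\phi_i(s)}{(s-s_0)^{k_i}}+\text{holomorphic},\qquad \sum_i k_i=M,\quad k_i\ge1 . \tag{19}
$$

Here $\psi_i$ and $\phi_i$ are holomorphic. Their values at $s_0$ are bases of the kernels of $1-\mathcal L_{s_0}$ and of its transpose. So the $J\phi_i(s_0)$ also form a basis of the first kernel. By (17),

$$
F=\sum_i\frac{u_i(s,x)\,v_i(s,y)}{(s-s_0)^{k_i}}+\text{holomorphic},\qquad u_i=\langle c(x),\psi_i\rangle,\quad v_i=\langle c(y),J\phi_i\rangle .
$$

By Theorem 2, the $u_i(s_0,\cdot)$ are linearly independent on every illuminated open set, and so are the $v_i(s_0,\cdot)$. The coefficient of the highest pole is therefore a nonzero analytic function on each product $V\times V'$ of small illuminated disks. It vanishes only on a null set. There are countably many resonances, so (b) follows for $F$.

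For (c), write the matrix of values of $F$ as $\mathsf u\,\mathsf d^{-1}\mathsf v+\mathsf h$, with $\mathsf d={\rm diag}\,(s-s_0)^{k_i}$ and $\mathsf u,\mathsf v,\mathsf h$ holomorphic. Its determinant is

$$
(s-s_0)^{-M}\det\begin{pmatrix}\mathsf d&\mathsf v\\-\mathsf u&\mathsf h\end{pmatrix}.
$$

So the order of the pole is at most $M$. For $N=N_0$ the block determinant at $s_0$ equals $\pm\det\mathsf u\det\mathsf v$. By the linear independence, this is nonzero for almost every choice of points.

It remains to pass from $F$ to $C$. At $\kappa=-is_0$ the factor $F(-i\kappa)$ in (4) is holomorphic and equals $F(-s_0)$. We must exclude that it vanishes.

**Lemma.** *For fixed $s$ with ${\rm Re}\,s>0$, $F(s;x,y)\ne0$ for almost every illuminated pair.*

*Proof.* A grazing point of a source front depends analytically on $y$. It is not constant, since fixing it confines $y$ to finitely many lines. Hence, for almost every $y$, no source front grazes at a point of the null set $\mathcal G$. Fix such an illuminated $y\notin\Sigma$.

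The function $F(s;\cdot,y)$ is analytic off a closed null set. Suppose it vanishes on a small illuminated disk. Apply (16) repeatedly to $\psi=(1-\mathcal L_s)^{-1}Jc(y)$. This writes $F$ as finitely many terms $e^{-sL}B/R$ from source fronts, plus densities $U_w[\psi]$ of arbitrarily long words. The identity $F=0$ can thus be continued along paths in $\Omega\setminus\{y\}$, as in Step 1. Near a boundary point outside $\mathcal G$, only finitely many terms can be singular.

Both points are illuminated, so arbitrarily long fronts contribute. Their grazing points approach $\mathcal G$. Choose one whose grazing point $z_*$ differs from those of the finitely many fronts in $F_0$. Continue the identity to $z_*$, on the sheet where this front is singular.

All fronts singular at $z_*$ are long. They have the same orientation there, since otherwise the tangent line would meet three disks. By (N), their caustics are distinct analytic arcs $r=r_i(\alpha)$ touching the circle at $z_*$.

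For $\alpha$ near the angle of $z_*$ but different from it, the numbers $r_i(\alpha)$ are distinct. Move $x$ radially inward. At the largest $r_i(\alpha)$ exactly one term has $R\to0$, and its $B$ is nonzero. The other terms stay bounded, so the sum cannot vanish. This contradiction and Fubini's theorem prove the lemma. ∎

Apply the lemma to the countably many values $s=-s_0$. Since $C$ is even, this completes the proof of Theorem 1.

In summary, almost every illuminated pair of probes couples to every R-P resonance, including the broad ones that come from the factors with $\beta\ge2$ in (1). The autocorrelation has no other poles. The theorem concerns the full exterior of the disks, with the gate removed after the high-frequency limit. It does not treat the symmetry-reduced domains used in Ref. [1], and it gives no lower bound on the size of the couplings.
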